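\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{proposition}{section}
\numberwithin{lemma}{section}
\numberwithin{definition}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{On the Oleinik estimate for entropy solutions to multidimensional conservation laws}
\author{Claude}
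\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove Jabin's conjecture on the multidimensional Oleinik estimate. In dimension $n\ge3$, for every genuinely nonlinear flux $\varphi\in C^4$ there are continuous initial data such that $\div_x\varphi'(u(t,\cdot))$ is not a measure at any time $t>0$. The critical Besov regularity, known in one dimension, fails as well.
\end{abstract}

\section{Introduction}
We study in $\Pi=(0,+\infty)\times\R^n$ the Cauchy problem
\begin{equation}\label{1}
u_t+\div_x\varphi(u)=0,\qquad u(0,x)=u_0(x)\in L^\infty(\R^n),
\end{equation}
with a flux vector $\varphi\in C^2(\R,\R^n)$. The characteristic speed is denoted by $a(u)=\varphi'(u)$. Solutions are understood in the sense of S.N.~Kruzhkov \cite{Kr}.

\begin{definition}
A function $u\in L^\infty(\Pi)\cap C([0,+\infty),L^1_{loc}(\R^n))$ is an entropy solution (e.s.) of (\ref{1}) if $u(0,\cdot)=u_0$ and, for every $k\in\R$,
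$$
|u-k|_t+\div_x[\sign(u-k)(\varphi(u)-\varphi(k))]\le0 \quad\mbox{in } \D'(\Pi).
$$
\end{definition}

Problem (\ref{1}) has exactly one e.s. If $n=1$ and the flux is convex, both its decay and its regularity come from the Oleinik inequality \cite{Ol}
\begin{equation}\label{Ol}
\div_x a(u(t,\cdot))\le 1/t.
\end{equation}
Decay is also known in several dimensions. It was proved for periodic e.s.\ by Chen and Frid \cite{ChF} and, under an exact condition, by Panov \cite{PaNHM}. Panov \cite{Pa} then treated data vanishing at infinity, assuming only that the flux is continuous and is not affine on one-sided vicinities of zero. For the multidimensional Burgers equation
\begin{equation}\label{Bu}
u_t+\sum_{j=1}^n\Big(\frac{u^{j+1}}{j+1}\Big)_{x_j}=0
\end{equation}
decay rates were obtained in \cite{Si,SS}. None of these proofs relies on an estimate like (\ref{Ol}). The aim of this paper is to find out whether such an estimate exists.

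Inequality (\ref{Ol}) itself extends to a special class of multidimensional fluxes, see Hoff \cite{Ho}. It breaks down already for nonconvex one-dimensional fluxes, because shocks may emit rarefaction waves at positive times. In one dimension, however, an integrated form survives. Suppose that $\varphi$ is smooth and that $\varphi''$ has finitely many zeros, the highest order of which is $p-1$. Then, by results of Cheng \cite{Ch} and Marconi \cite{Ma}, for all $t>0$
\begin{equation}\label{1d}
a(u(t,\cdot))\in BV_{loc}(\R),\qquad u(t,\cdot)\in BV^{1/p}_{loc}(\R),
\end{equation}
where $BV^{1/p}$ consists of the functions of finite $p$-variation. An example in \cite{Ma} shows that zeros of infinite order must be excluded.

In several dimensions the corresponding assumption is the nondegeneracy condition of Lions, Perthame and Tadmor \cite{LPT}: for some $\alpha\in(0,1]$,
\begin{equation}\label{ND}
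\meas\{\, v\in J:\ |\tau+\xi\cdot a(v)|<\delta\,\}\le C\delta^\alpha
\quad \forall\delta>0,\ \tau^2+|\xi|^2=1,
\end{equation}
where the segment $J$ contains the values of the solution. Jabin \cite{Ja} proposed the following substitute for (\ref{Ol}): on every ball $B$
\begin{equation}\label{Jab}
\big\|\div_x a(u(t,\cdot))\big\|_{\mathcal M(B)}\le C/t,
\end{equation}
where $\mathcal M(B)$ is the space of finite measures and $C$ depends on the data only through their $L^1$ and $L^\infty$ norms. He showed that (\ref{Jab}) yields the regularity $u(t,\cdot)\in W^{s,1}_{loc}$, $s<\alpha$, predicted in \cite{LPT}. The statement that (\ref{ND}) implies (\ref{Jab}) is known as Jabin's conjecture, see \cite[(1.3)]{GJ1}. A proof was announced in \cite{GJ1}, but the current version of that preprint states that it is incomplete.

We show that the conjecture is false for $n\ge3$, whatever smooth nondegenerate flux is chosen. Our assumption, for a state $c\in\R$ and an integer $m\le n$, is that
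\begin{equation}\label{R}
\varphi\in C^{m+1} \mbox{ and the vectors } a'(c),\ldots,a^{(m)}(c) \mbox{ are linearly independent.}
\end{equation}
Fix a nonempty bounded open set $\Omega\subset\R^n$ and consider the set
$$
X_\varepsilon=\{\, u_0\in C(\R^n):\ c\le u_0\le c+\varepsilon,\ u_0=c \mbox{ outside }\Omega\,\},
$$
which is complete in the uniform metric. The main result is the following.

\begin{theorem}\label{thM}
Let (\ref{R}) hold with $m=3$, and let $\varepsilon>0$ be sufficiently small. Then for all $u_0$ from a dense $G_\delta$ subset of $X_\varepsilon$ the distribution $\div_x a(u(t,\cdot))$ is not a Radon measure for any $t>0$.
\end{theorem}

If (\ref{R}) holds with $m=n$, the best exponent in (\ref{ND}) near $c$ is $\alpha=1/n$, see \cite{Ju}. The analogue of the second property in (\ref{1d}) would then be the critical Besov regularity $u(t,\cdot)\in B^{1/n}_{n,\infty}$, which for $n=1$ is just $BV$. It fails too.

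\begin{theorem}\label{thB}
Let $n\ge3$, let (\ref{R}) hold with $m=n$, and let $\varepsilon>0$ be sufficiently small. Put $e=a^{(n)}(c)$. Then for all $u_0$ from a dense $G_\delta$ subset of $X_\varepsilon$
$$
\sup_{h>0}\frac1h\int_{\R^n}|u(t,x+he)-u(t,x)|^n\,dx=+\infty\quad \forall t>0.
$$
\end{theorem}

For equation (\ref{Bu}) with $n\ge3$ both theorems hold with $c=0$ and any $\varepsilon>0$. In general, call the flux \textit{genuinely nonlinear} if no function $\xi\cdot\varphi$, $\xi\ne0$, is affine on a nonempty open interval. This is weaker than (\ref{ND}). By Lemma~\ref{lemR} below, a genuinely nonlinear flux of class $C^{m+1}$ satisfies (\ref{R}) for a dense set of states $c$. If $c\ne0$, one may cut off the data outside a large ball. They become integrable, and the conclusions persist on any prescribed bounded time interval.

Notice that Theorem~\ref{thM} also rules out weaker versions of (\ref{Jab}). The right-hand side of (\ref{Ol}) cannot be replaced by any Radon measure, even one depending on the solution, since a distribution bounded above by a measure is itself a measure. Integration in time does not help: if $\div_x a(u)$ were a measure in a strip $(t_1,t_2)\times\R^n$, it would be a measure for a.e.\ fixed $t\in(t_1,t_2)$. Finally, no a priori bound holds even for smooth periodic data of small oscillation (Lemma~\ref{lemG}).

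Earlier examples \cite{Ju,GJ2} show that the exponent $\alpha$ cannot be exceeded; see \cite{CHJ} for recent work on the underlying oscillations. Our results concern the borderline estimates, and they do not contradict the regularity with $s<\alpha$. They leave open whether (\ref{Jab}) holds for smooth fluxes satisfying (\ref{ND}) when $n=2$.

The proof rests on the following observation. For equation (\ref{Bu}) with $n\ge3$, any two states can be joined by a planar shock that is characteristic on both sides and so absorbs no characteristics. We fold a front into such contact shocks and residual faces, split each residual face into two fronts of half the amplitude, and repeat. After $k$ steps the contact shocks have total strength of order $k$. The residual faces, by an orthogonality property, destroy characteristics only at the rate $\sqrt k$. The surviving characteristics carry constant states, into which we insert rescaled solutions. The folding is the usual lamination step of convex integration, and its repeated use was suggested by Alberti's Lusin type theorem \cite{Al}. The symmetries of (\ref{Bu}) that we use appear in \cite{Si,SS}.

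\section{Proof of the main results}
\subsection{Auxiliary lemmas}

We use the standard properties of e.s.\ (see \cite{Kr} and \cite[Chapter~6]{Daf}): the comparison principle, the $L^1$-contraction, the preservation of periodicity and of $BV$ bounds, and the finite speed of propagation. The last one is needed in the following form. Let two e.s.\ take values in a segment on which $|a(v)-b|\le\Lambda$, where $b\in\R^n$ is fixed. If their initial functions coincide in a ball $B(x,\rho)$, then at time $t$ they coincide in $B(x+tb,\rho-\Lambda t)$.

We write $|E|$ for the Lebesgue measure of $E$, or for its area if $E$ lies in a hyperplane. The mean value of a periodic function or measure is denoted by $\langle\cdot\rangle$. The constants $C$ depend only on $n$.

\begin{lemma}\label{lemR}
If $m\le n$ and $\varphi\in C^{m+1}$ is genuinely nonlinear, then (\ref{R}) holds for a dense set of states $c$.
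\end{lemma}

\begin{proof}
Given an open interval, let $k\in\{0,\ldots,m\}$ be the largest integer such that $a',\ldots,a^{(k)}$ are independent at some point $v_0$ of this interval. Assume that $k<m$. Then near $v_0$ the vector $a^{(k+1)}$ is a linear combination of $a',\ldots,a^{(k)}$ with continuous coefficients. Take $\xi\ne0$ orthogonal to $a'(v_0),\ldots,a^{(k)}(v_0)$. The function $\xi\cdot a'$ solves a linear homogeneous differential equation of order $k$ with zero Cauchy data. Hence it vanishes near $v_0$, contrary to the genuine nonlinearity.
\end{proof}

The next lemma inserts a solution of small oscillation into a region where another solution is constant. We denote by $K_\rho$ the closed $\rho$-neighborhood of a set $K$.

\begin{lemma}\label{lemI}
Let $O$ be open, $K$ be compact, and $K_{4\rho}\subset O$. Let $\zeta\in C_0^\infty(\R^n)$, $0\le\zeta\le1$, be equal to $1$ on $K_{2\rho}$ and to $0$ outside $K_{3\rho}$. Suppose that an e.s.\ $u$ equals a constant $c$ on $O+ta(c)$ for $0\le t\le T$. Then there is $\gamma>0$ with the following property. If $v$ is an e.s.\ and $|v-c|\le\gamma$, then for $0\le t\le T$ the e.s.\ with initial function $u_0+\zeta(v_0-c)$ coincides with $v$ on $K_\rho+ta(c)$ and with $u$ outside $K_{4\rho}+ta(c)$.
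\end{lemma}

\begin{proof}
Choose $\gamma$ so that $T|a(s)-a(c)|\le\rho/2$ for $|s-c|\le\gamma$. Let $\tilde v$ be the e.s.\ with initial function $c+\zeta(v_0-c)$. By the finite speed of propagation, for $t\le T$ it equals $v$ on $K_\rho+ta(c)$ and equals $c$ outside $K_{4\rho}+ta(c)$. Near every point of $[0,T]\times\R^n$ the function $u+\tilde v-c$ coincides either with $u$ or with $\tilde v$. Therefore it is the required e.s.
\end{proof}

The argument is local, so such insertions can be made simultaneously in a locally finite family of disjoint space-time tubes.

\subsection{Contact shocks of the Burgers equation}

In this subsection and the next one we consider equation (\ref{Bu}) with $n\ge3$, so that $a(v)=(v,v^2,\ldots,v^n)$. With a bounded function $g\in BV_{loc}(\R^n)$ we associate two nonnegative measures:
$$
\mu_1[g]=|\div a(g)|,\qquad
\mu_2[g](E)=\int_{\R^{n-1}}\sum_{s:\,(x',s)\in E}|g(x',s+)-g(x',s-)|^n\,dx'.
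$$
Thus $\mu_2$ counts the $n$-th powers of the jumps along lines parallel to $e_n$; see \cite[\S3.11]{AFP} for the slicing of $BV$ functions. Both measures depend on $g$ locally.

By the binomial formula, for $c\in\R$ and $\delta>0$ we have $a(c+\delta z)=a(c)+Aa(z)$. Here $A=A_{c,\delta}$ is a lower triangular matrix with diagonal $\delta,\delta^2,\ldots,\delta^n$, and $A\to0$ as $\delta\to0$. Hence, if $w$ is an e.s., so is
\begin{equation}\label{sym}
w^{c,\delta}(t,x)=c+\delta\, w\big(t,A^{-1}(x-ta(c))\big).
\end{equation}
The distribution $\div_x a(w^{c,\delta})$ is obtained from $\div a(w)$ by the same change of variables. Moreover, $Ae_n=\delta^ne_n$, while the $n$-th power of each jump is multiplied by $\delta^n$. Consequently, for a periodic $BV_{loc}$ solution $w$,
\begin{equation}\label{inv}
\langle\mu_i[w^{c,\delta}(t)]\rangle=\langle\mu_i[w(t)]\rangle,\quad i=1,2.
\end{equation}
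The dilation $w(t,x)\mapsto w(\lambda t,\lambda x)$ multiplies both mean values by $\lambda$.

For $p\in\R^n$ we put $Q_p(v)=p\cdot a'(v)$. The map $p\mapsto Q_p$ is an isomorphism onto the polynomials of degree at most $n-1$. Let
$$
G(z)=(1-z^2)^2(2+z)^{n-3}.
$$
This polynomial has degree $n+1$, satisfies $G(\pm1)=G'(\pm1)=0$, and $G(z)\ge(1-z^2)^2$ on $[-1,1]$. For a segment $I=[c-\ell,c+\ell]\subset[0,1]$ we define the vector $p_I$ by $Q_{p_I}(c+\ell z)=G''(z)$. Then, for some constant $\sigma_I$,
\begin{equation}\label{pI}
p_I\cdot a(c+\ell z)=\sigma_I+\ell G'(z),\qquad \int_IQ_{p_I}dv=0,\qquad p_I\cdot e_n=(n+1)\ell^{1-n}.
\end{equation}
In particular, $p_I$ is not parallel to $e_1$, and $|p_I|\ge1$. Given $x_0\in\R^n$, set
\begin{equation}\label{XY}
X=\frac{p_I\cdot(x-x_0)-\sigma_It}{\ell},\qquad Y=\frac{x_1-ct}{\ell}.
\end{equation}
By (\ref{pI}), $u=c+\ell w(t,X,Y)$ is an e.s.\ of (\ref{Bu}) whenever $w$ is an e.s.\ of
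\begin{equation}\label{2d}
w_t+G(w)_X+(w^2/2)_Y=0,
\end{equation}
and then $\div_x a(u)=G'(w)_X+w_Y$. Since $G(\pm1)=0$ and $G\ge0$ on $[-1,1]$, the function $\sign X$ is a stationary e.s.\ of (\ref{2d}). This is our contact shock. It makes no contribution to $\mu_1$. We now show that a corrugation of slope $\eta$ makes a contribution of order $\eta$ for a time $T$, although it disturbs only a layer of thickness $2\eta^2T$.

\begin{lemma}\label{lemC}
Let $\eta,T>0$, $d=\eta^2T$, $r=\eta T$, and let $w$ be the e.s.\ of (\ref{2d}) with initial function $\sign(X-d\sin(Y/r))$. For functions and measures that are $2\pi r$-periodic in $Y$, write
$$
[f]=\frac1{2\pi r}\int_{\R\times[0,2\pi r)}f\,dX\,dY.
$$
Then $w=\sign X$ for $|X|>d$, and the measure $D(t)=G'(w)_X+w_Y$ satisfies $[\,|D(t)|\,]\ge\eta/2$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
By comparison, $\sign(X-d)\le w\le\sign(X+d)$. Hence $|w|\le1$, and the functions $\omega=w-\sign X$, $G(w)$, $G'(w)$, $1-w^2$ vanish for $|X|>d$. Equation (\ref{2d}) takes the form
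\begin{equation}\label{om}
\omega_t+G(w)_X-\tfrac12(1-w^2)_Y=0.
\end{equation}
Testing it with $X$ gives $\frac{d}{dt}[X\omega]=[G(w)]$. We have $X\omega\le0$ everywhere, and $[X\omega]=-d^2/2$ at $t=0$. Therefore
$$
\int_0^T[(1-w^2)^2]\,dt\le\int_0^T[G(w)]\,dt\le d^2/2,
$$
and by the Cauchy--Schwarz inequality
$$
\int_0^T[1-w^2]\,dt\le(2dT)^{1/2}(d^2/2)^{1/2}=dr.
$$
Let $\beta(t)=[\omega\sin(Y/r)]$, so that $\beta(0)=-d$. Testing (\ref{om}) with $\sin(Y/r)$, we find for $t\le T$
$$
|\beta(t)-\beta(0)|\le\frac1{2r}\int_0^T[1-w^2]\,dt\le d/2.
$$
Thus $|\beta(t)|\ge d/2$. Since $D=G'(w)_X+\omega_Y$, we have $[D(t)\cos(Y/r)]=\beta(t)/r$. It follows that $[\,|D(t)|\,]\ge d/(2r)=\eta/2$.
\end{proof}

Next we construct piecewise constant functions with many contact shocks. We call a function $U:\T^n\to[0,1]$ on the torus $\T^n=\R^n/\Z^n$ \textit{polyhedral} if it is locally constant outside a finite union of compact convex polytopes of dimension $n-1$. Let $\Sigma$ be the smallest closed set outside which $U$ is locally constant. A \textit{face} of $U$ is a compact convex polytope $F$ of dimension $n-1$ such that, in some neighborhood of $F$, $U=v_-$ on one side of the hyperplane of $F$ and $U=v_+>v_-$ on the other. The segment $I_F=[v_-,v_+]$ is the \textit{type} of $F$. The \textit{area vector} is $p(F)=|F|\nu_F$, where the unit normal $\nu_F$ points towards $v_+$.

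For a finite family of disjoint faces, the \textit{remainder} $\Gamma$ is the closure of the part of $\Sigma$ that they do not cover. It is a finite union of polytopes and contains the relative boundaries $\partial F$ of the faces.

\begin{lemma}\label{lemP}
For every $k\in\N$ there exist a polyhedral function $U$ and a finite family $\mathcal C\cup\mathcal R$ of its pairwise disjoint faces such that:

(i) for $F\in\mathcal C$ we have $p(F)=\theta_Fp_{I_F}$ with $\theta_F>0$, and
$$
k/2\le\sum_{F\in\mathcal C}\theta_F|I_F|\le2k;
$$

(ii) $\displaystyle\sum_{F\in\mathcal R}\int_{I_F}|Q_{p(F)}|\,dv\le C\sqrt k$;

(iii) the area of the remainder is at most $3$.
\end{lemma}

\begin{proof}
We use two operations on a face $F$ of type $[v_-,v_+]$. Each of them changes $U$ only in an arbitrarily small neighborhood of $F$ and adds arbitrarily little to the area of the remainder.

\textit{Folding.} Let $p=p(F)=p'+p''$, where $p',p''$ are linearly independent. We replace $F$ by faces of the same type whose area vectors are positive multiples of $p'$ or of $p''$, the sums over the two groups being as close as we wish to $p'$ and $p''$.

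Place the origin in $F$, choose a vector $e$ with $e\cdot p'=e\cdot p''=1$, and put $\xi=p'-p''$. Write $x=y+se$ with $y$ in the hyperplane of $F$. Then $p\cdot x=2s$ and $\xi\cdot x=\xi\cdot y$. For small $\delta>0$ consider the graph
$$
2s=\min\{\dist(\xi\cdot y,\delta\Z),\ \dist(y,\partial F)\},\qquad y\in F,
$$
and set $U=v_-$ between $F$ and this graph. The graph is piecewise affine, with a Lipschitz constant independent of $\delta$. Its part over $\{\dist(y,\partial F)<\delta\}$ therefore has area $O(\delta)$. The rest consists of convex pieces of hyperplanes $(p\pm\xi)\cdot x=\const$, lying over alternating strips of equal width. Their normals are directed along $p+\xi=2p'$ and $p-\xi=2p''$.

The area vector of the piece over a set $E\subset F$ has inner product $2|E|/|F|$ with $e$. Hence it equals $(2|E|/|F|)p'$ or $(2|E|/|F|)p''$. As $\delta\to0$, each group covers half of $F$ in the limit, so the two sums tend to $p'$ and $p''$. Shrinking the pieces slightly, we obtain disjoint faces.

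\textit{Splitting.} Set $U=v=(v_-+v_+)/2$ in the prism $F+[0,\delta]\nu_F$. Its lateral surface has area $O(\delta)$. Its two bases, slightly shrunk, are faces of types $[v_-,v]$ and $[v,v_+]$. Their normal is $\nu_F$, and their areas are as close to $|F|$ as we wish.

Let $\mathcal I_j$ be the family of dyadic segments of length $2^{-j}$ in $[0,1]$. Define $h_j(v)=Q_{p_I}(v)$ for $v\in I\in\mathcal I_j$. Put $s_0=1/\sqrt2$ and $q_{[0,1]}=s_0e_1$, and define inductively $q_{I'}=q_I-p_I$ for both halves $I'$ of $I$. Then
\begin{equation}\label{qI}
Q_{q_I}=s_0-\sum_{i<j}h_i\quad\mbox{on } I\in\mathcal I_j.
\end{equation}
On $I$ the functions $h_i$, $i<j$, are polynomials with rational coefficients. Since $s_0$ is irrational, $\int_IQ_{q_I}dv\ne0$. In view of (\ref{pI}), the vectors $p_I$ and $q_I-p_I$ are linearly independent.

We start with the function equal to $1$ for $0<x_1<1/2$ and to $0$ for $1/2<x_1<1$. As its only face we select a cube of area $s_0$ in $\{x_1=0\}$. The remainder has area less than $2$.

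Suppose that for every $I\in\mathcal I_j$ we have a group of faces of type $I$ whose area vectors are positive multiples of $q_I$, with sum close to $q_I$. Fold each of them according to the decomposition $q_I=p_I+(q_I-p_I)$. Put the new faces with normal along $p_I$ into $\mathcal C$, and split all the other new faces. This gives the same situation for $\mathcal I_{j+1}$. We perform this step for $j=0,\ldots,k-1$ and let $\mathcal R$ consist of the last groups, whose types belong to $\mathcal I_k$.

There are finitely many operations. We can make their errors so small that (iii) holds and that the sum of the area vectors in each group differs from its nominal value, $p_I$ or $q_I$, by a factor in $[1/2,2]$. Since $\sum_{I\in\mathcal I_j}|I|=1$ for each $j$, we obtain (i).

By (\ref{qI}), the sum in (ii) does not exceed $2\int_0^1|s_0-\sum_{j<k}h_j|\,dv$. Let $i\le j$. On every $I\in\mathcal I_j$ the function $h_j$ is bounded by $C$ and has zero mean, while the oscillation of $h_i$ is at most $C2^{i-j}$. Hence $|\int_0^1h_ih_j\,dv|\le C2^{i-j}$, and
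$$
\int_0^1\Big(\sum_{j<k}h_j\Big)^2dv\le Ck.
$$
This proves (ii).
\end{proof}

\subsection{Absence of a priori bounds}

For $i=1,2$ we define
$$
S_i=\sup_w\ \inf_{0\le t\le1}\langle\mu_i[w(t)]\rangle.
$$
The supremum is taken over all e.s.\ of (\ref{Bu}) with bounded periodic initial functions of class $BV_{loc}$, the lattice of periods being arbitrary. By dilation, the same supremum with $[0,T]$ in place of $[0,1]$ equals $S_i/T$.

\begin{proposition}\label{prop}
If $n\ge3$, then $S_1=S_2=+\infty$.
\end{proposition}

\begin{proof}
Fix $k\in\N$ and take $U$, $\mathcal C$, $\mathcal R$, $\Gamma$ from Lemma~\ref{lemP}. We fix $\eta\in(0,1)$ if $i=1$, and put $\eta=0$ if $i=2$. The time $T>0$ will be chosen small, depending on $U$ and $\eta$. Let $\Lambda=\sqrt n$, so that $|a|\le\Lambda$ on $[0,1]$.

\textit{Step 1: the solution.} With every face $F$, of type $I=[v_-,v_+]=[c-\ell,c+\ell]$, we associate an e.s.\ $u_F$ on the whole space and a number $\kappa_F\in[0,2\Lambda]$.

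For $F\in\mathcal R$, let $u_F$ be the planar solution of the Riemann problem with the states $v_\pm$ on the two sides of the hyperplane of $F$. We put
$$
\kappa_F=\max_I\nu_F\cdot a-\min_I\nu_F\cdot a,\qquad\mbox{so that}\quad \kappa_F|F|\le\int_I|Q_{p(F)}|\,dv.
$$
For $F\in\mathcal C$, let $u_F=c+\ell w(t,X,Y)$. Here $X,Y$ are given by (\ref{XY}) with $x_0\in F$, and $w$ is taken from Lemma~\ref{lemC} (if $\eta=0$, then $w=\sign X$ and $d=0$). We put
$$
\kappa_F=\eta^2\ell/|p_I|,\qquad\mbox{so that}\quad 2\kappa_F|F|=\eta^2\theta_F|I|.
$$
Let $s_F(x)$ be the signed distance to the hyperplane of $F$. In both cases
\begin{equation}\label{char}
u_F(t,x+ta(v_\pm))=v_\pm\quad\mbox{if } \pm s_F(x)>\kappa_FT,\ 0\le t\le T.
\end{equation}
For $F\in\mathcal R$ this holds because the Riemann fan lies in the region $t\min_I\nu_F\cdot a\le s_F\le t\max_I\nu_F\cdot a$. For $F\in\mathcal C$ it holds because $X$ is constant along the lines $x+ta(v_\pm)$, and $w=\sign X$ for $|X|>d$.

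Denote by $Z_F$ the closed right prism over $F$ in which $|s_F|\le\kappa_FT$. Let $T$ be so small that the $20\Lambda T$-neighborhoods of the faces are disjoint and that in each of them $U$ has the form described in the definition of a face. We define $u_0=u_F(0,\cdot)$ in each $Z_F$ and $u_0=U$ elsewhere. This is a periodic $BV_{loc}$ function with values in $[0,1]$. Let $u$ be the corresponding e.s.

Suppose that $\dist(x,\Gamma)>10\Lambda T$. If the ball $B(x,3\Lambda T)$ meets no prism, then $u_0$ is constant in it. If it meets $Z_F$, then $|s_F(x)|\le5\Lambda T$. In this case the projection of the ball onto the hyperplane of $F$ meets $F$ but not $\partial F\subset\Gamma$. It therefore lies in $F$, and $u_0=u_F(0,\cdot)$ in the ball. By the finite speed of propagation we obtain, in the two cases respectively,
\begin{equation}\label{loc}
u=U(x)\quad\mbox{or}\quad u=u_F\qquad\mbox{in } [0,T]\times B(x,2\Lambda T).
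\end{equation}

\textit{Step 2: most characteristics survive.} Let $O\subset\T^n$ be the open set of points $x$ that lie outside all the prisms and satisfy $\dist(x,\Gamma)>10\Lambda T$. By (\ref{char}) and (\ref{loc}),
\begin{equation}\label{tube}
u(t,x+ta(U(x)))=U(x)\quad\mbox{for a.e. } x\in O,\quad 0\le t\le T.
\end{equation}
By property (iii), the $10\Lambda T$-neighborhood of $\Gamma$ has measure at most $60\Lambda T+O(T^2)$. The prisms have total measure $2T\sum_F\kappa_F|F|$. Using (i) and (ii), we conclude that for small $T$
\begin{equation}\label{loss}
1-|O|\le CT(\sqrt k+k\eta^2).
\end{equation}

\textit{Step 3: the contribution of the contact shocks.} Let $F\in\mathcal C$, $I=I_F$, and $F'=\{x\in F:\dist(x,\Gamma)>10\Lambda T\}$. Then $|F'|\to|F|=\theta_F|p_I|$ as $T\to0$. For $t\le T$ the measure $\mu_i[u_F(t)]$ is supported in the layer $|X|\le d$, where $|s_F|\le(\Lambda+1)T<2\Lambda T$. By (\ref{loc}), $u=u_F$ in a neighborhood of the part of this layer lying over $F'$.

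Let $i=1$. The function $u_F(t)$ is invariant under a lattice of translations parallel to $F$, whose cell has diameter $O(T)$. By Lemma~\ref{lemC}, the mass of $\mu_1[u_F(t)]$ per unit area of the hyperplane equals
$$
\frac{\ell}{|p_I|}\,[\,|D(t)|\,]\ge\frac{\eta|I|}{4|p_I|}.
$$
Hence for small $T$ the mass over $F'$ is at least $\eta\theta_F|I|/8$, for all $t\le T$.

Let $i=2$. Then $u_F$ is a planar shock with jump $|I|$. By (\ref{pI}), the mass over $F'$ equals
$$
|I|^n\,|F'|\,\frac{p_I\cdot e_n}{|p_I|}=2^{n-1}(n+1)\,\theta_F|I|\,\frac{|F'|}{|F|}\ge\theta_F|I|
$$
for small $T$. Summing over $F\in\mathcal C$ and using (i), we get
\begin{equation}\label{gain}
\langle\mu_i[u(t)]\rangle\ge g_i\quad(0\le t\le T),\qquad g_1=k\eta/16,\quad g_2=k/2.
\end{equation}
From now on $T$ is fixed.

\textit{Step 4: filling the constant regions.} Assume that $S_i<+\infty$. Given $S'<S_i$, choose a periodic $BV_{loc}$ e.s.\ $w$ with $\langle\mu_i[w(t)]\rangle\ge S'/T$ for $t\le T$.

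For each of the finitely many values $c$ of $U$, let $O^c$ be the set of points of $O$ in the open cube $(0,1)^n$ where $U=c$. Take a compact set $K^c\subset O^c$. By (\ref{tube}), $u(t)=c$ on $O^c+ta(c)$. Therefore these open sets and their integer translates are pairwise disjoint, and $\mu_i[u(t)]$ vanishes on them.

For small $\delta$ the solution $w^{c,\delta}$ from (\ref{sym}) is uniformly close to $c$ and has a cell of periodicity of arbitrarily small diameter. Using Lemma~\ref{lemI}, we insert it into $O^c$ and repeat the insertion $\Z^n$-periodically. Doing this for all $c$, we obtain a periodic $BV_{loc}$ e.s.\ $\tilde u$.

For $t\le T$, $\tilde u$ coincides with $u$ near the support of $\mu_i[u(t)]$. It also coincides with $w^{c,\delta}$ near every cell of periodicity of $w^{c,\delta}$ that meets $K^c+ta(c)$. Hence, by (\ref{inv}) and (\ref{gain}),
$$
\frac{S_i}T\ge\inf_{0\le t\le T}\langle\mu_i[\tilde u(t)]\rangle\ge g_i+\frac{S'}T\sum_c|K^c|.
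$$
Let $S'\to S_i$ and let the sets $K^c$ exhaust $O^c$. In view of (\ref{loss}), we arrive at
\begin{equation}\label{key}
g_i\le S_i\,\frac{1-|O|}T\le CS_i(\sqrt k+k\eta^2).
\end{equation}
If $i=2$, this reads $k/2\le CS_2\sqrt k$, which is false for large $k$. If $i=1$, we divide (\ref{key}) by $k$ and let $k\to\infty$. This gives $\eta/16\le CS_1\eta^2$, which is false for small $\eta$. Thus $S_i=+\infty$.
\end{proof}

\subsection{Proof of Theorems~\ref{thM} and~\ref{thB}}

We return to a general flux satisfying (\ref{R}), with $m=3$ for Theorem~\ref{thM} and $m=n$ for Theorem~\ref{thB}. Both statements are invariant under linear changes of the space variables. We may therefore assume that $a^{(j)}(c)=j!\,e_j$ for $j=1,\ldots,m$.

\begin{lemma}\label{lemG}
For all $M,T,\gamma>0$ there exists a smooth periodic function $v_0$, with $c\le v_0\le c+\gamma$ and with a cell of periodicity of diameter less than $\gamma$, such that the corresponding e.s.\ $v$ satisfies
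\begin{equation}\label{G1}
\langle|\div_x a(v(t))|\rangle>M\quad\forall t\in[0,T].
\end{equation}
If $m=n$, the same is true with (\ref{G1}) replaced by
\begin{equation}\label{G2}
\sup_{0<h<\gamma}h^{-1}\langle|v(t,\cdot+he_n)-v(t)|^n\rangle>M\quad\forall t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Let $i=1$ in the case of (\ref{G1}) and $i=2$ in the case of (\ref{G2}). By Proposition~\ref{prop}, there is a periodic $BV_{loc}$ e.s.\ $w(t,y)$ of the Burgers equation in $\R^m$ with $\langle\mu_i[w(t)]\rangle>M$ for all $t\in[0,T]$. In view of (\ref{sym}) and (\ref{inv}), we may suppose that $0\le w\le1$. For $\delta>0$ put
$$
a^\delta_j(z)=\delta^{-j}\big(a_j(c+\delta z)-a_j(c)\big),\quad j=1,\ldots,m.
$$
By Taylor's formula, $a_j^\delta(z)\to z^j$ uniformly on $[0,1]$ as $\delta\to0$.

Let $w^\delta$ be the e.s.\ of the conservation law in $\R^m$ with characteristic speed $a^\delta$, whose initial function is the mollification of $w(0,\cdot)$ at scale $\delta$. The solutions $w^\delta$ have the same periods as $w$ and take values in $[0,1]$. On a cell of periodicity they are uniformly bounded in $BV$ and uniformly Lipschitz in $t$ with values in $L^1$. Every limit point of this family is an e.s.\ of the Burgers equation with initial function $w(0,\cdot)$. By uniqueness, $w^\delta\to w$ in $C([0,T],L^1_{loc})$.

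We claim that for all small $\delta$ and all $t\in[0,T]$
\begin{equation}\label{G3}
\begin{aligned}
&\langle|\div_y a^\delta(w^\delta(t))|\rangle>M &&\mbox{if } i=1,\\
&\sup_{0<h<1}h^{-1}\langle|w^\delta(t,\cdot+he_n)-w^\delta(t)|^n\rangle>M &&\mbox{if } i=2.
\end{aligned}
\end{equation}
Otherwise (\ref{G3}) fails along some sequences $\delta_l\to0$, $t_l\to t$, and $w^{\delta_l}(t_l)\to w(t)$ in $L^1_{loc}$. If $i=1$, the lower semicontinuity of the total variation gives $\langle\mu_1[w(t)]\rangle\le M$. If $i=2$, we get $h^{-1}\langle|w(t,\cdot+he_n)-w(t)|^n\rangle\le M$ for all $h\in(0,1)$. Letting $h\to0$ and applying Fatou's lemma to the one-dimensional sections of $w(t)$, we find $\langle\mu_2[w(t)]\rangle\le M$. Both conclusions contradict the choice of $w$.

Now set
$$
v(t,x)=c+\delta w^\delta(t,y),\qquad y_j=\delta^{-j}(x_j-ta_j(c)),\quad j=1,\ldots,m.
$$
This is an e.s.\ of (\ref{1}), independent of $x_j$ for $j>m$, and $\div_x a(v)=\div_y a^\delta(w^\delta)$. If $m=n$, the shift by $he_n$ in $y$ is the shift by $\delta^nhe_n$ in $x$, and the $n$-th powers of the increments are multiplied by $\delta^n$. Thus (\ref{G3}) implies (\ref{G1}) or (\ref{G2}). The remaining requirements hold for small $\delta$.
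\end{proof}

Since $a_1'(c)=1$, we can take $\varepsilon>0$ so small that
\begin{equation}\label{eps}
a_1(s)\ge a_1(c)\quad\forall s\in[c,c+\varepsilon].
\end{equation}
This is the only restriction on $\varepsilon$. For bounded functions $g$ such that $g-c$ has compact support, define
$$
V_1(g)=\sup\Big\{\int a(g)\cdot\nabla f\,dx:\ f\in C_0^\infty(\R^n),\ |f|\le1\Big\},
$$
$$
V_2(g)=\sup_{h>0}\frac1h\int|g(x+he_n)-g(x)|^n\,dx.
$$
These functionals are lower semicontinuous with respect to $L^1$ convergence of uniformly bounded functions. Let $i=1$ for Theorem~\ref{thM} and $i=2$ for Theorem~\ref{thB}, and consider the sets
$$
W_k=\{\,u_0\in X_\varepsilon:\ V_i(u(t))>k\ \ \forall t\in[0,k]\,\},\quad k\in\N.
$$

The set $W_k$ is open. Indeed, let $u_0^l\to u_0$ in $X_\varepsilon$, and let $V_i(u^l(t_l))\le k$ for some $t_l\in[0,k]$. We may assume that $t_l\to t$. By the $L^1$-contraction and the continuity in time, $u^l(t_l)-u(t)\to0$ in $L^1(\R^n)$. Hence $V_i(u(t))\le k$, so that $u_0\notin W_k$.

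Let us show that $W_k$ is dense. Any $u_0\in X_\varepsilon$ is the uniform limit of the functions $\max(c,u_0-\lambda)$ as $\lambda\to0+$. It is therefore enough to approximate functions $u_0\in X_\varepsilon$ that equal $c$ in a half-space $\{x_1<s\}$ intersecting $\Omega$. For the corresponding e.s.\ we have $u\ge c$ and, by (\ref{eps}),
$$
\varphi_1(u)-\varphi_1(c)\ge a_1(c)(u-c).
$$
It follows from the equation that $\int(u-c)\psi(x_1-ta_1(c))\,dx$ does not increase in $t$, for every smooth nonincreasing function $\psi\ge0$. Taking $\psi$ positive exactly on $(-\infty,s)$, we see that $u=c$ for $x_1<s+ta_1(c)$.

Choose an open ball $O\subset\Omega\cap\{x_1<s\}$, a closed ball $K\subset O$ and $\rho>0$ with $K_{4\rho}\subset O$. We have just shown that $u=c$ on $O+ta(c)$ for all $t$, so Lemma~\ref{lemI} applies with $T=k$. Let $\gamma<\min(\varepsilon,\rho/2)$ be small enough for that lemma. Take $v$ from Lemma~\ref{lemG} with this $\gamma$, $T=k$ and $M=k/|K|$. The function $\tilde u_0=u_0+\zeta(v_0-c)$ belongs to $X_\varepsilon$ and differs from $u_0$ by at most $\gamma$.

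For $t\le k$ the corresponding e.s.\ $\tilde u$ coincides with $v$ on $K_\rho+ta(c)$. The cells of periodicity of $v$ that meet $K+ta(c)$ have total measure at least $|K|$. They lie in the interior of $K_\rho+ta(c)$, together with their shifts by vectors of length less than $\gamma$. Hence (\ref{G1}) or (\ref{G2}) gives $V_i(\tilde u(t))>M|K|=k$ for all $t\in[0,k]$, that is, $\tilde u_0\in W_k$. Since $\gamma$ can be taken arbitrarily small, $W_k$ is dense.

By the Baire theorem, $\bigcap_kW_k$ is a dense $G_\delta$ subset of $X_\varepsilon$. For $u_0$ in this set, $V_i(u(t))=+\infty$ for every $t\ge0$. For $i=2$ this is the statement of Theorem~\ref{thB}. For $i=1$ it means that the compactly supported distribution $\div_x a(u(t,\cdot))$ is not a Radon measure, which proves Theorem~\ref{thM}.

\end{document}
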